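\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{ntheorem}{Theorem}[section]
\newtheorem{ncor}[ntheorem]{Corollary}
\newtheorem{nlemma}[ntheorem]{Lemma}
\newtheorem{nprop}[ntheorem]{Proposition}
\newtheorem{ndefinition}[ntheorem]{Definition}
\newtheorem{nfact}[ntheorem]{Fact}
\newtheorem{nremark}[ntheorem]{Remark}
\newtheorem{hyp}[ntheorem]{Hypothesis}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\dag\medskip}

\title{Stability and Extending Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the cardinals $\lambda$ for which stability, amalgamation, and no maximal models in $\lambda$ force an AEC to have a model of size $\lambda^{++}$. With no further hypothesis, this fails at every uncountable $\lambda$. For classes whose types are determined by countable sets, it holds exactly when $\lambda<\lambda^{\aleph_0}$. We also determine the possible sets of cofinalities at which nonsplitting has local character in a given stability cardinal. All results are in ZFC.
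\end{abstract}

\tableofcontents

\section{Introduction}

We determine when stability is enough to build larger models in an Abstract Elementary Class (AEC). Say that an AEC $K$ satisfies $(*)_\lambda$ if $LS(K)\leq\lambda$ and $K_\lambda$ is nonempty, has amalgamation, has no maximal models, and is stable. Such a class has a model of size $\lambda^+$, and the question is whether it must have one of size $\lambda^{++}$. The answer depends on cardinal arithmetic and on tameness. Here \emph{$\chi$-tame} means that distinct Galois types differ on a subset of their domain of size at most $\chi$.

\begin{ntheorem}\label{main}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\lambda$ is uncountable, there is an $\aleph_1$-tame AEC with amalgamation and joint embedding that satisfies $(*)_\lambda$ and has no model of size $\lambda^{++}$. If $\lambda=\lambda^{\aleph_0}$, it can be taken to be $\aleph_0$-tame.
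\item If $\lambda<\lambda^{\aleph_0}$, every AEC that satisfies $(*)_\lambda$ and is $\aleph_0$-tame in $\lambda$ has a model of size $\lambda^{++}$. If it has amalgamation and is $\aleph_0$-tame in every cardinal $\geq\lambda$, then it has arbitrarily large models.
\end{enumerate}
\end{ntheorem}

Thus $(*)_\lambda$ alone suffices if and only if $\lambda=\aleph_0$, and $(*)_\lambda$ with $\aleph_0$-tameness suffices if and only if $\lambda<\lambda^{\aleph_0}$. For $\lambda=\aleph_1$, the second statement is equivalent to the failure of the continuum hypothesis.

Without compactness, producing a model two cardinals up is the first real case of the upward L\"owenheim--Skolem problem. It has been studied since Grossberg asked whether categoricity in $\lambda$ and $\lambda^+$ gives a model in $\lambda^{++}$; see Shelah \cite{sh576}. A good $\lambda$-frame gives such a model \cite[II.4.13]{shbook}, and Boney \cite{boney} showed that adding tameness and amalgamation gives models of every larger size.

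Later work replaced the frame by stability. Vasey \cite[12.1]{vasey18} obtained a model in $\lambda^{++}$ from $(*)_\lambda$ and a continuity property of splitting, and Mazari-Armida and Yang \cite{my} improved this result. Mazari-Armida, Vasey, and Yang \cite{mvy} obtained one when $\lambda<2^{\aleph_0}$ and types over the union of a chain are determined by their restrictions to its members. Shelah and Vasey \cite{shvas} treated $\lambda=\aleph_0$ when types are determined by finite sets. Each of these theorems assumes some continuity or locality, and to our knowledge it was open whether that assumption could be dropped. Theorem \ref{main} shows that it cannot, and identifies when the assumption is redundant at chains of countable cofinality.

The proof of (2) follows the method of \cite{boney}. Tameness makes a free extension unique. Uniqueness bounds the number of types and identifies the direct limit of a coherent sequence, so a nonalgebraic type can be carried along a chain. We have no frame to start from, so we use nonsplitting, as Vasey does in \cite{vasey16}, and derive the local character we need from $\lambda<\lambda^{\aleph_0}$. In the examples for (1), some direct limits land on a nonalgebraic type that cannot be extended any further. The least upper bound of an initial segment in a linear order behaves in this way.

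The examples are flexible enough to give a second classification. Local character is defined in Section \ref{prelim}.

\begin{ntheorem}\label{spectrum}
Let $X$ be a set of infinite regular cardinals $\leq\lambda$. The following are equivalent.
\begin{enumerate}
\item Some AEC satisfying $(*)_\lambda$ has, in $\lambda$, local character at exactly the cardinals in $X$.
\item $\aleph_0\in X$ or $\lambda=\lambda^{\aleph_0}$.
\end{enumerate}
The class in (1) can be chosen to be $\lambda$-tame, to have a monster model, and to be superstable in every $\mu>\lambda$.
\end{ntheorem}

Vasey \cite{vasey18} asked whether the local character cardinals of a tame class are already determined at its first stability cardinal; in his notation, whether $\lambda'(K)=\lambda(K)$. Theorem \ref{spectrum} gives a negative answer. It also shows that the local character cardinals at a fixed $\lambda$ can have gaps. Our examples have $LS(K)=\lambda$ and are not categorical in $\lambda$. So they do not decide Grossberg's question, nor Vasey's separate question about gaps at all large cardinals.

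Section \ref{prelim} fixes terminology and Section \ref{seeds} reviews nonsplitting extensions. Sections \ref{lc}, \ref{uniq}, and \ref{ext} prove the positive results, adding standing hypotheses as they are needed. Section \ref{lines} builds the examples and can be read directly after Section \ref{prelim}. Section \ref{final} assembles the two theorems.

\section{Preliminaries}\label{prelim}

For AECs and Galois types, see \cite{baldwin}. Embeddings are $K$-embeddings, $\prec$ is the strong substructure relation, and $\gS(M)$ is the set of Galois types of single elements over $M$. Under amalgamation, $tp(a/E;N)=tp(b/E;N')$ means that there are embeddings $f,g$ of $N,N'$ into a common model that agree on the set $E$ and satisfy $f(a)=g(b)$. A type over $M$ is \emph{algebraic} if it is realized in $M$.

\begin{ndefinition}
Let $\lambda,\mu\geq LS(K)$.
\begin{enumerate}
\item $K$ is \emph{$\chi$-tame in $\mu$} if, for $M\in K_\mu$ and $p\neq q$ in $\gS(M)$, there is $E\subseteq M$ with $|E|\leq\chi$ and $p\rest E\neq q\rest E$. It is \emph{$\chi$-tame} if this holds for every $\mu$.
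\item For $M\prec N$ in $K_\mu$, $N$ is \emph{universal over} $M$ if every extension of $M$ in $K_\mu$ embeds into $N$ over $M$. A \emph{universal chain} is an increasing continuous chain in $K_\mu$ in which $M_{i+1}$ is universal over $M_i$ for every $i$.
\item For $A\prec M$ in $K_\lambda$, a type $p\in\gS(M)$ \emph{splits over} $A$ if there are $N_1,N_2$ with $A\prec N_\ell\prec M$ and $h:N_1\cong_A N_2$ such that $h(p\rest N_1)\neq p\rest N_2$.
\item For regular $\theta\leq\lambda$, $K$ has \emph{local character at $\theta$} (in $\lambda$) if, for every universal chain $\seq{M_i:i\leq\theta}$ in $K_\lambda$, each $p\in\gS(M_\theta)$ does not split over some $M_i$ with $i<\theta$.
\item $K$ is \emph{superstable in $\lambda$} if it satisfies $(*)_\lambda$, has joint embedding in $\lambda$, and has local character at every regular $\theta\leq\lambda$.
\end{enumerate}
\end{ndefinition}

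Nonsplitting is preserved by restricting the type and by enlarging the base. We use the following standard facts; see \cite[I.2, II.1]{shbook}.

\begin{nfact}\label{facts}
Let $LS(K)\leq\lambda\leq\mu$.
\begin{enumerate}
\item If $K$ has amalgamation in $\mu$ and is stable in $\mu$, every $M\in K_\mu$ has a universal extension in $K_\mu$.
\item If $K$ has amalgamation in each cardinal of $[\lambda,\mu]$, then any span of models with sizes in $[\lambda,\mu]$ has an amalgam of size at most $\mu$.
\item Under $(*)_\lambda$, the union $\mathfrak C$ of a universal chain of length $\lambda^+$ in $K_\lambda$ has the property that each isomorphism between strong submodels of size $\lambda$ extends to an automorphism of $\mathfrak C$.
\end{enumerate}
\end{nfact}

The next assumption is in force through Section \ref{ext}.

\begin{hyp}
$K$ is an AEC satisfying $(*)_\lambda$.
\end{hyp}

\section{Nonsplitting Extensions}\label{seeds}

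This section contains known material, due to Shelah \cite[3.3]{sh394}, Grossberg and VanDieren \cite{gv}, and VanDieren \cite{vd}. We give the short proofs in the form we need.

\begin{ndefinition}
A \emph{seed} is a triple $(A,B,r)$ such that $A\prec B$ are in $K_\lambda$, $B$ is universal over $A$, and $r\in\gS(B)$ does not split over $A$. We call $A$ its \emph{base}. If $A\prec X\in K_\lambda$, choose $g:X\to_A B$ and set
\[r^X=g^{-1}(r\rest g(X)).\]
\end{ndefinition}

Since $r$ does not split over $A$, the type $r^X$ does not depend on $g$.

\begin{nlemma}\label{seedlem}
Let $(A,B,r)$ be a seed and let $X,Y\in K_\lambda$ extend $A$.
\begin{enumerate}
\item If $f:X\to_A Y$, then $f(r^X)=r^Y\rest f(X)$. Hence $r^X$ does not split over $A$, and $r^X=r^Y\rest X$ when $X\prec Y$. Also $r^B=r$.
\item If $r$ is nonalgebraic, so is $r^X$.
\item If $B\prec X$ and $q\in\gS(X)$ extends $r$ and does not split over $A$, then $q=r^X$.
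\end{enumerate}
\end{nlemma}

\pf For (1), compute $r^Y$ using some $g:Y\to_A B$ and compute $r^X$ using $g\circ f$. For (2), restrictions and isomorphic images of nonalgebraic types are nonalgebraic. For (3), take $g:X\to_A B$. Nonsplitting gives $g(q)=q\rest g(X)=r\rest g(X)$. \done

\begin{nlemma}\label{findseed}
Let $M'\in K_\lambda$ be universal over $M$ and let $p\in\gS(M')$. There are $M\prec A\prec B\prec M'$ such that $(A,B,p\rest B)$ is a seed.
\end{nlemma}

\pf Let $\theta$ be least with $2^\theta>\lambda$, so that $\theta\leq\lambda$ and $2^{<\theta}\leq\lambda$. By universality, $M'$ contains a universal chain $\seq{M_i:i\leq\theta}$ with $M_0=M$. Suppose that $p\rest M_{i+1}$ splits over $M_i$ for every $i<\theta$, as witnessed by an isomorphism $h_i$. Take $\mathfrak C\succ M'$ as in Fact \ref{facts}(3), and extend $h_i$ to an automorphism $H_i$ of $\mathfrak C$.

We define $f_s:M_i\to\mathfrak C$ for $s\in{}^i2$ and $i\leq\theta$, starting with the identity and taking unions at limits. Given $f_s$, extend it to an automorphism $F$ and put
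\[f_{s^\frown0}=F\rest M_{i+1},\qquad f_{s^\frown1}=(F\circ H_i)\rest M_{i+1}.\]
Both maps extend $f_s$. The two images of $p\rest M_{i+1}$ disagree on the image under $F$ of the range of $h_i$.

Some $N\prec\mathfrak C$ of size $\lambda$ contains the ranges of all $f_s$ with $s\in{}^{<\theta}2$.  The types $f_\eta(p\rest M_\theta)$ for $\eta\in{}^\theta2$ then extend to $2^\theta$ distinct types over $N$, contradicting stability. So $A=M_i$ and $B=M_{i+1}$ work for some $i$. \done

In particular, there is a seed $(A,B,r)$ with $r$ nonalgebraic: apply the lemma to a nonalgebraic type over $M'$, which exists because $M'$ is not maximal.

\section{Local Character}\label{lc}

The tree in Lemma \ref{findseed} separates its branches at successor levels. This is not possible for a type whose splitting becomes visible only over the union of a chain. To handle such types, we place each branch entirely inside a finite stage of every later branch. No tameness is used in this section.

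\begin{ntheorem}\label{omega}
If $\lambda<\lambda^{\aleph_0}$, then $K$ has local character at $\aleph_0$.
\end{ntheorem}

\pf Let $\seq{M_n:n\leq\omega}$ be a universal chain, put $M=M_\omega$, and let $p\in\gS(M)$. By Lemma \ref{findseed}, choose seeds $(A_n,B_n,r_n)$ with
\[M_n\prec A_n\prec B_n\prec M_{n+1},\qquad r_n=p\rest B_n.\]
If $p=r_n^M$ for some $n$, then $p$ does not split over $M_{n+1}$ and we are finished. So suppose that $p\neq r_n^M$ for all $n$.

For $n<\omega$ and $s\in{}^n\lambda$, we will build a model $W_s\in K_\lambda$ and an embedding $f_s:A_n\to W_s$ such that
\begin{enumerate}
\item $W_s$ is universal over $f_s(A_n)$;
\item $f_s\subseteq f_{s^\frown i}$ and $W_{s^\frown i}\prec W_s$ for $i<\lambda$; and
\item $W_{s^\frown j}\prec f_{s^\frown i}(B_n)$ for $j<i<\lambda$.
\end{enumerate}

\noindent{\bf Construction:} Let $f_\emptyset$ be the identity on $A_0$ and let $W_\emptyset$ be universal over $A_0$. Given $f_s$ and $W_s$, we define a continuous chain $\seq{V_i:i\leq\lambda}$ in $K_\lambda$ with $V_0=f_s(A_n)$, at first without requiring it to lie in $W_s$.

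Given $V_i$, the universality of $B_n$ over $A_n$ provides $g:V_i\to B_n$ extending $f_s^{-1}$. Extend $g^{-1}$ to an isomorphism $f_{s^\frown i}$ from $A_{n+1}$ onto some $V_i'\succ V_i$. Then $f_{s^\frown i}$ extends $f_s$ and $V_i\prec f_{s^\frown i}(B_n)$. Let $W_{s^\frown i}=V_{i+1}$ be universal over $V_i'$.

Finally, use (1) to embed $V_\lambda$ into $W_s$ over $V_0$, and replace each model and map just constructed by its image.

\noindent{\bf This is enough:} For $\eta\in{}^\omega\lambda$, let $f_\eta=\bigcup_n f_{\eta\rest n}$. This is an embedding of $M$, and $f_\eta(M)\prec W_{\eta\rest k}$ for every $k$. Extend $f_\eta(p)$ to $q_\eta\in\gS(W_\emptyset)$.

Suppose that $\eta\rest n=\nu\rest n$ and $\eta(n)<\nu(n)$. By (3), $f_\eta(M)\prec f_\nu(B_n)$. So $h=f_\nu^{-1}\circ f_\eta$ is an embedding of $M$ into $B_n$ that fixes $A_n$. If $q_\eta=q_\nu$, then restricting this type to $f_\eta(M)$ and applying $f_\nu^{-1}$ gives
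\[h(p)=p\rest h(M)=r_n\rest h(M)=h(r_n^M).\]
This contradicts $p\neq r_n^M$. Hence there are $\lambda^{\aleph_0}>\lambda$ types over $W_\emptyset$, contradicting stability. \done

We assume the following until the end of Section \ref{ext}, except where we say otherwise.

\begin{hyp}\label{tamehyp}
$\lambda<\lambda^{\aleph_0}$ and $K$ is $\aleph_0$-tame in $\lambda$.
\end{hyp}

\section{Tameness and Uniqueness}\label{uniq}

As in \cite{boney}, we define free types over large models by looking at their restrictions of size $\lambda$.

\begin{ndefinition}
\begin{enumerate}
\item A type $q\in\gS(N)$ \emph{follows} the seed $(A,B,r)$ if $A\prec N$ and $q\rest X=r^X$ for all $X\in K_\lambda$ with $A\prec X\prec N$.
\item An increasing chain $\seq{N_i:i<\delta}$ in $K_{\geq\lambda}$, with $\delta$ limit, is \emph{rich} if every $X\prec N_i$ in $K_\lambda$ has a universal extension $X'\prec N_{i+1}$ in $K_\lambda$.
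\end{enumerate}
\end{ndefinition}

If $K$ is $\aleph_0$-tame in $\|N\|$, then at most one type over $N$ follows a given seed, since each countable subset of $N$ lies in one of the models $X$. The next lemma extends Theorem \ref{omega} to rich chains of any length and size.

\begin{nlemma}\label{bigLC}
Let $\seq{N_i:i<\delta}$ be rich with union $N$. Every $q\in\gS(N)$ follows a seed whose base lies in some $N_i$.
\end{nlemma}

\pf Suppose not. We choose indices $i_0<i_1<\dots<\delta$, seeds $(A_n,B_n,r_n)$ with $B_n\prec N_{i_n}$ and $r_n=q\rest B_n$, and countable sets $E_n\subseteq N$.

Richness and Lemma \ref{findseed} give the first seed. Given the $n$th seed, $q$ does not follow it, so $q\rest X_n\neq r_n^{X_n}$ for some $X_n\in K_\lambda$ with $A_n\prec X_n\prec N$. By tameness these types differ on a countable set $E_n\subseteq X_n$. Choose $j$ with $i_n<j<\delta$ as follows.
\begin{itemize}
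\item If $\cf\delta>\omega$, make sure that $E_n\subseteq N_j$.
\item If $\cf\delta=\omega$, take $j$ above the $n$th term of a fixed cofinal sequence.
\end{itemize}
Take $X\prec N_j$ of size $\lambda$ containing $B_n$ and $(E_0\cup\dots\cup E_n)\cap N_j$. Richness and Lemma \ref{findseed} give the next seed with $X\prec A_{n+1}\prec B_{n+1}\prec N_{j+1}$. Set $i_{n+1}=j+1$.

The models $A_n$ form a universal chain, and in both cases their union $M$ contains every $E_n$. By Theorem \ref{omega}, $q\rest M$ does not split over some $A_n$. So $q\rest M=r_n^M$ by Lemma \ref{seedlem}(3). If $Y\prec N$ has size $\lambda$ and contains $M\cup X_n$, then $r_n^M$ and $r_n^{X_n}$ are both restrictions of $r_n^Y$. Therefore $q$ and $r_n^{X_n}$ agree on $E_n$, a contradiction. \done

\begin{nlemma}\label{compare}
Let $\seq{N_i:i<\delta}$ be rich with union $N$, and let $\sigma,\sigma'$ be seeds with bases in $N_i$. If $q\in\gS(N)$ follows $\sigma'$ and $q\rest N_{i+1}$ follows $\sigma$, then $q$ follows $\sigma$.
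\end{nlemma}

\pf Write $\sigma=(A,B,r)$. Choose $A''\prec N_i$ of size $\lambda$ containing both bases, and $B''\prec N_{i+1}$ universal over $A''$. Let $X\in K_\lambda$ satisfy $B''\prec X\prec N$. Neither $q\rest X$ nor $r^X$ splits over $A''$, and they agree on $B''$. By Lemma \ref{seedlem}(3), they are equal. Any model of size $\lambda$ between $A$ and $N$ lies in such an $X$. \done

\section{Extension Existence and Larger Models}\label{ext}

We now transfer stability and extension upward, following \cite[\S\S4, 5]{boney} and \cite{vasey16}. The two are proved together, because stability below $\kappa$ supplies the rich chains used at $\kappa$.

\begin{nlemma}\label{cover}
Let $\kappa>\lambda$ and suppose that $K$ has amalgamation and is stable in each cardinal of $[\lambda,\kappa)$. Let $A\prec N$ with $A\in K_\lambda$ and $N\in K_\kappa$. There is a continuous rich chain $\seq{N_i:i<\kappa}$ with $N_0=A$ and $\|N_i\|=\lambda+|i|$ whose union extends $N$.
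\end{nlemma}

\pf Write $N$ as the union of a continuous chain $\seq{P_i:i<\kappa}$ with $P_0=A$ and $\|P_i\|=\lambda+|i|$. We build the $N_i$ together with increasing embeddings $P_i\to N_i$, starting with the identity and taking unions at limits. At a successor step, amalgamate $P_{i+1}$ and $N_i$ over $P_i$, and let $N_{i+1}$ be universal over the amalgam. At the end, rename so that the embedding of $N$ is an inclusion.

To see that the chain is rich, let $X\prec N_i$ have size $\lambda$ and let $X'$ be universal over $X$. Amalgamate $X'$ with $N_i$ over $X$ by Fact \ref{facts}(2), and embed the amalgam into $N_{i+1}$ over $N_i$. \done

\begin{ntheorem}\label{transfer}
Let $\sigma=(A,B,r)$ be a seed and let $\kappa\geq\lambda$. Suppose that $K$ has amalgamation and is $\aleph_0$-tame in each cardinal of $[\lambda,\kappa)$.
\begin{enumerate}
\item[(a)] If $A\prec N\in K_\kappa$, then some type over $N$ follows $\sigma$.
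\item[(b)] If $K$ also has amalgamation and is $\aleph_0$-tame in $\kappa$, then it is stable in $\kappa$.
\end{enumerate}
\end{ntheorem}

\pf We use induction on $\kappa$. For $\kappa=\lambda$, the type $r^N$ gives (a), and (b) is part of $(*)_\lambda$. Let $\kappa>\lambda$ and $N\in K_\kappa$. By induction, Lemma \ref{cover} applies. Let $\seq{N_i:i<\kappa}$ be the chain it gives, and call its union $N_\kappa$.

For (b), each $q\in\gS(N_\kappa)$ follows a seed with base in some $N_i$, by Lemma \ref{bigLC}. Suppose that $q$ and $q'$ have the same index $i$ and agree on $N_{i+1}$. By Lemma \ref{compare}, $q$ follows the seed of $q'$, so $q=q'$ by tameness. Hence
\[|\gS(N)|\leq|\gS(N_\kappa)|\leq\sum_{i<\kappa}|\gS(N_{i+1})|\leq\kappa.\]

For (a), take $N_0=A$. For $j\leq i\leq\kappa$, we construct models $R_i\succ N_i$ of size $\|N_i\|$, elements $a_i\in R_i$, and commuting embeddings $f_{j,i}:R_j\to R_i$ such that
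\begin{itemize}
\item $f_{j,i}$ fixes $N_j$ and sends $a_j$ to $a_i$; and
\item $q_i=tp(a_i/N_i;R_i)$ follows $\sigma$.
\end{itemize}
Begin with a realization of $r^A$.

At a successor step, the induction hypothesis gives $q_{i+1}\in\gS(N_{i+1})$ following $\sigma$. Its restriction to $N_i$ also follows $\sigma$, so it equals $q_i$ by tameness. An amalgam witnessing this equality gives $R_{i+1}$, $a_{i+1}$, and $f_{i,i+1}$.

At a limit $\delta\leq\kappa$, take the direct limit, renamed so that $N_\delta\prec R_\delta$. Then $q_\delta$ extends every earlier $q_i$. By Lemma \ref{bigLC}, it follows a seed with base in some $N_i$ with $i<\delta$. Since $q_\delta\rest N_{i+1}=q_{i+1}$ follows $\sigma$, Lemma \ref{compare} shows that $q_\delta$ follows $\sigma$.

Now $q_\kappa\rest N$ is as required. \done

\begin{ncor}\label{larger}
$K$ has a model of size $\lambda^{++}$. If $K$ has amalgamation and is $\aleph_0$-tame in every cardinal $\geq\lambda$, then it has arbitrarily large models.
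\end{ncor}

\pf Fix a seed $(A,B,r)$ with $r$ nonalgebraic. Every type that follows it is nonalgebraic, by Lemma \ref{seedlem}(2). Theorem \ref{transfer}(a) with $\kappa=\lambda^+$ needs amalgamation and tameness only in $\lambda$. So every extension of $A$ of size $\lambda$ or $\lambda^+$ has a proper extension of the same size. A strictly increasing chain of length $\lambda^{++}$ gives the first claim. Under the stronger hypothesis, no extension of $A$ is maximal, which gives the second. \done

\begin{nremark}
For the model in $\lambda^{++}$, tameness can be replaced by the assumption that types over the union of a universal chain in $K_\lambda$ of \emph{uncountable} cofinality are determined by their restrictions to its members. Indeed, when $\kappa=\lambda^+$ the chain of Lemma \ref{cover} is universal, and we need only know that $q_\delta=r^{N_\delta}$ at each limit $\delta<\lambda^+$. The new assumption gives this when $\cf\delta>\omega$. Theorem \ref{omega} and Lemma \ref{seedlem}(3) give it when $\cf\delta=\omega$. This weakens both the arithmetic and the locality hypothesis in the theorem of \cite{mvy} quoted in the introduction.
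\end{nremark}

Categoricity in $\lambda$ removes the need for locality altogether.

\begin{nprop}[Without tameness]
If $\lambda<\lambda^{\aleph_0}$ and $K$ satisfies $(*)_\lambda$ and is categorical in $\lambda$, then $K$ has a model of size $\lambda^{++}$.
\end{nprop}

\pf Every $M\in K_\lambda$ is the union of a universal chain of length $\omega$. By Theorem \ref{omega}, each $p\in\gS(M)$ is therefore part of a seed $(A,M,p)$. So if $p$ is nonalgebraic, it has the nonalgebraic extension $p^X$ to any $X\succ M$ in $K_\lambda$.

Given $N\in K_{\lambda^+}$, use this to build a coherent system of realizations of nonalgebraic types along a resolution of $N$, as in Theorem \ref{transfer}. A direct limit of such realizations is again nonalgebraic. Thus $N$ has a proper extension. \done

\section{Long Lines}\label{lines}

The standing hypotheses end here. Our examples modify the familiar class of well-orders of type at most $\lambda^+$ under end extension (see \cite{kueker}). That class has no model of size $\lambda^{++}$, but it is unstable in $\lambda$, because the distance from a model to a new point can be any ordinal below $\lambda^+$. We replace each point by an order that absorbs these ordinals, and then choose which cuts to fill. Self-similar orders of this kind are related to those of Milner and Rado \cite{mr} and Laver \cite{laver}.

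Fix an uncountable $\lambda$. For an order $D$, let $D\cdot\alpha$ be the sum of $\alpha$ consecutive copies of $D$. Let $C$ be ${}^\omega\lambda$ with the lexicographic order. It is dense, and it has a least element and no greatest.

\begin{nlemma}\label{Clem}
\begin{enumerate}
\item Every nonempty subset of $C$ has an infimum.
\item $C\cong C\cdot\lambda$. For $z\in C$, we have $[z,\infty)\cong C$, and the set of predecessors of $z$ is isomorphic to $C\cdot\beta$, where $\beta=z(0)+z(1)+\cdots<\lambda^+$.
\item If $0<\alpha<\lambda^+$, then $C\cdot\alpha\cong C\cdot\theta$, where $\theta$ is the cofinality of the order $C\cdot\alpha$.
\end{enumerate}
\end{nlemma}

\pf (1) Given a nonempty set $Z$, define $z(n)$ recursively to be the least value at $n$ of a member of $Z$ extending $z\rest n$. Then $z=\inf Z$.

(2) Sorting by first coordinate gives $C\cong C\cdot\lambda$. The points above $z$ that first differ from it at $n$ form a copy of $C\cdot\lambda\cong C$, and these copies descend as $n$ increases. So the order type of $[z,\infty)$ does not depend on $z$, and for the least $z$ it is that of $C$. The points below $z$ that first differ from it at $n$ form a copy of $C\cdot z(n)$, and these copies ascend.

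(3) We show by induction that $C\cdot\alpha\cong C$ for successor $\alpha$ and $C\cdot\alpha\cong C\cdot\cf\alpha$ for limit $\alpha$.

Let $\alpha=\beta+1$. By induction, $C\cdot\beta\cong C\cdot\theta$ for some cardinal $\theta\leq\lambda$, possibly $0$ or $1$. Since $C\cdot\lambda\cong C$, we may assume that $\theta<\lambda$. Then
\[C\cdot\alpha\cong C\cdot\theta+C\cdot\lambda=C\cdot\lambda\cong C.\]

If $\alpha$ is a limit, divide it into $\cf\alpha$ consecutive intervals whose order types are successor ordinals below $\alpha$. Each contributes one copy of $C$. Finally, the case $\alpha=\lambda$ gives $C\cong C\cdot\cf\lambda$, so the stated form holds for successors too. \done

Let $L=C\cdot\lambda^+$, with least element $0$. For $x>0$, let $c(x)$ be the cofinality of $[0,x)$. This is an infinite regular cardinal $\leq\lambda$.

\begin{nlemma}\label{Llem}
\begin{enumerate}
\item $L$ is dense, its nonempty bounded subsets have suprema, and $[x,\infty)\cong L$ for every $x$.
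\item If $x<a,b$ and $c(a)=c(b)$, then some automorphism of $L$ fixes $[0,x]$ pointwise and sends $a$ to $b$.
\item For every infinite regular $\theta\leq\lambda$, each nonempty open interval contains at least $\lambda$ points $z$ with $c(z)=\theta$.
\item Each bounded interval has at most $\lambda^{\aleph_0}$ points, and at most $\lambda$ points $z$ with $c(z)>\aleph_0$.
\end{enumerate}
\end{nlemma}

\pf Part (1) follows from Lemma \ref{Clem}(1) and (2). By the same lemma, every interval $[x,a)$ with $x<a$ is isomorphic to $C\cdot\alpha$ for some $0<\alpha<\lambda^+$, and hence to $C\cdot c(a)$. Combining $[x,a)\cong[x,b)$ with $[a,\infty)\cong[b,\infty)$ gives (2).

For (3), each open interval contains a convex copy of $C\cong C\cdot\lambda$. Each of these $\lambda$ copies is isomorphic to $C\cdot\theta+C$, so it contains a point of the required kind.

For (4), a bounded interval meets at most $\lambda$ of the copies of $C$ that make up $L$. A point of $C$ that is not eventually zero has $c(z)=\aleph_0$, by the proof of Lemma \ref{Clem}(2), and only $\lambda$ points are eventually zero. \done

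Now fix a nonempty set $S$ of infinite regular cardinals $\leq\lambda$, and assume that
\[\aleph_0\notin S\quad\text{or}\quad\lambda=\lambda^{\aleph_0}.\]
Put
\[L_S=\{z\in L:z>0\text{ and }c(z)\in S\},\qquad M_x=L_S\cap[0,x)\quad(x>0).\]
By Lemma \ref{Llem}, $L_S$ is dense in $L$ and has size $\lambda^+$, and each $M_x$ has size $\lambda$ and cofinality $c(x)$. The sets $M_x$ are exactly the nonempty proper initial segments of $L_S$ with no greatest element. Every automorphism of $L$ preserves $L_S$.

\begin{nlemma}\label{homog}
Every isomorphism $h:M_x\cong M_y$ extends to an automorphism of $L$ that sends $x$ to $y$.
\end{nlemma}

\pf The open intervals $(0,x)$ and $(0,y)$ are the Dedekind completions of $M_x$ and $M_y$. So $h$ extends to an isomorphism $[0,x)\cong[0,y)$. Combine this with $[x,\infty)\cong[y,\infty)$. \done

\begin{ndefinition}
$K_S$ is the class of linear orders isomorphic to $L_S$ or to some $M_x$. For $M,N\in K_S$, we set $M\prec N$ iff $M$ is an initial segment of $N$.
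\end{ndefinition}

\begin{ntheorem}\label{example}
$K_S$ is an AEC with $LS(K_S)=\lambda$, amalgamation, and joint embedding. Moreover:
\begin{enumerate}
\item it is categorical in $\lambda^+$ and has no larger models;
\item it satisfies $(*)_\lambda$;
\item it is $\chi$-tame, where $\chi=\sup S$; and
\item for regular $\theta\leq\lambda$, it has local character at $\theta$ if and only if $\theta\notin S$.
\end{enumerate}
\end{ntheorem}

\pf We first show that any embedding $e:M\to L_S$ extends to any $N\succ M$. We may assume that $N\neq M$. Take any embedding $e':N\to L_S$. Then $e'(M)$ is a proper initial segment, so $M$ has size $\lambda$, and $e(M)$ is also a proper initial segment. By Lemma \ref{homog}, the composite of $e'$ with a suitable automorphism extends $e$.

This gives amalgamation, and joint embedding is clear. It also gives closure under chains. By induction on the length, we may assume that the chain is continuous. Embed its members into $L_S$ one after another, taking unions at limits. The image of the union is then a nonempty initial segment with no greatest element, so the union is in $K_S$. Coherence and smoothness hold for initial segments of any linear order. Every subset of $L_S$ of size at most $\lambda$ lies in some $M_x$, so $LS(K_S)=\lambda$. Part (1) is immediate, as is the absence of maximal models in $\lambda$.

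\noindent{\bf Types:} Every type over $M=M_x$ is realized in $L_S$. There are three kinds.
\begin{itemize}
\item The algebraic types.
\item For each $\theta\in S$, the type $t_\theta(M)$ of a point $a>x$ with $c(a)=\theta$. By Lemma \ref{Llem}(2), it does not depend on the choice of $a$.
\item If $c(x)\in S$, the type of $x$ itself, which we call the \emph{end type} of $M$.
\end{itemize}
So there are $\lambda$ types over $M$, and (2) holds.

Embeddings in $K_S$ are onto initial segments. They therefore preserve the cofinality of the set of predecessors of a point, and they preserve whether a point is the least upper bound of a given set. It follows that distinct types $t_\theta(M)$ differ over the empty set. The end type differs from each $t_\theta(M)$ over any cofinal subset of $M$, and there is such a subset of size $c(x)\in S$. The type of $a\in M$ differs from every other type over $\{a\}$. All types over $L_S$ are algebraic. This proves (3).

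\noindent{\bf Splitting:} The restriction of $t_\theta(M)$ to $N\prec M$ is $t_\theta(N)$. By Lemma \ref{homog}, an isomorphism $N_1\cong N_2$ sends $t_\theta(N_1)$ to $t_\theta(N_2)$. So $t_\theta(M)$ does not split over any strong submodel. An algebraic type does not split over a strong submodel containing its realization.

In contrast, the end type of $M_x$ splits over $M_w$ for every $0<w<x$. To see this, choose $y\in(w,x)$ with $c(y)=c(x)$. Lemma \ref{Llem}(2) gives $h:M_x\cong M_y$ over $M_w$, and $h$ sends the end type of $M_x$ to the end type of $M_y$. But the restriction to $M_y$ of the end type of $M_x$ is $t_{c(x)}(M_y)$, which is different.

A universal chain of regular length $\theta$ is strictly increasing, so its union has cofinality $\theta$. The union thus has an end type exactly when $\theta\in S$. This proves (4). \done

The end type is the obstruction described in the introduction. It restricts to $t_\theta(M_i)$ on every member of a chain with union $M$, but it is not $t_\theta(M)$, and it becomes algebraic in every proper extension of $M$.

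\section{The Main Theorems}\label{final}

\noindent{\bf Proof of Theorem \ref{main}:} For (1), apply Theorem \ref{example} with $S=\{\aleph_1\}$, or with $S=\{\aleph_0\}$ when $\lambda=\lambda^{\aleph_0}$. Part (2) is Corollary \ref{larger}. \done

To get a class with a monster model, we add a pure set. Let $K_S^+$ consist of the disjoint unions of a member of $K_S$ and a possibly empty set $P$, named by a unary predicate. Order it by end extension on the first part and inclusion on $P$.

\medskip
\noindent{\bf Proof of Theorem \ref{spectrum}:} Theorem \ref{omega} gives (1) $\Rightarrow$ (2). For the converse, if $X$ contains all infinite regular cardinals $\leq\lambda$, use the class of pure sets of size at least $\lambda$. Otherwise let $S$ be the set of those that are not in $X$. By (2), $\lambda$ is uncountable and $S$ satisfies the assumption of Section \ref{lines}.

The class $K_S^+$ has amalgamation, joint embedding, and no maximal models. Its nonalgebraic types are those of the ordered part, together with the type of a new element of $P$, which never splits. So it is $\lambda$-tame and stable in every $\mu\geq\lambda$. The ordered parts in a universal chain of size $\lambda$ are strictly increasing, so the proof of Theorem \ref{example}(4) shows that $K_S^+$ has local character in $\lambda$ exactly at the members of $X$.

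If $\mu>\lambda$, the ordered part of any universal extension of size $\mu$ is a copy of $L_S$, which cannot grow. Over the union of a universal chain of size $\mu$, the only nonalgebraic type is then that of a new element of $P$. So $K_S^+$ is superstable in $\mu$. \done

We close with two consequences for classes with a monster model. Recall that a $(\lambda,\theta)$-limit model is the union of a universal chain of length $\theta$ in $K_\lambda$.

\begin{ncor}
For each uncountable $\lambda$, there is a $\lambda$-tame AEC with a monster model whose first stability cardinal is $\lambda$ and whose first superstability cardinal is $\lambda^+$. In particular, $\lambda'(K)\neq\lambda(K)$ is possible.
\end{ncor}

\pf Take $K_S^+$ with $S=\{\aleph_1\}$. \done

Boney and VanDieren \cite{bvd} and Beard and Mazari-Armida \cite{bma} prove that limit models of large cofinality are isomorphic, using continuity of independence and a form of symmetry. Stability, tameness, and local character at those cofinalities are not enough.

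\begin{ncor}
Let $\lambda=\lambda^{\aleph_0}\geq\aleph_2$. There is an $\aleph_0$-tame AEC with a monster model that is stable in $\lambda$ and has local character at every uncountable regular $\theta\leq\lambda$, but in which limit models of size $\lambda$ and distinct cofinalities are never isomorphic.
\end{ncor}

\pf Take $K_S^+$ with $S=\{\aleph_0\}$. For regular $\theta$, the ordered part of a $(\lambda,\theta)$-limit model has cofinality $\theta$. \done

\end{document}
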